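\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\hx}{\widehat x}

\title{The Exact Cost of Sending a Real Number Using a Single Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how accurately a number $x\in[0,1]$ can be conveyed by one bit when
the sender and the receiver share randomness. Accuracy is measured by the
expected squared error on the worst input. Ben Basat, Mitzenmacher, and
Vargaftik gave upper and lower bounds for this problem and left the optimal
costs open.

We determine these costs. With unbounded shared randomness, the optimum is
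$1/(8e)$ for biased algorithms and $1/(2(e^2-1))$ for unbiased ones. We then
find the exact optimum and an optimal algorithm, in both cases, for every
number of shared random bits. Finally, for $k$-bit messages, we give
second-order asymptotics and show that subtractive dithering is not optimal
for any $k$.
\end{abstract}

\section{Introduction}

A sender holds a number $x\in[0,1]$ and may transmit one bit, from which a
receiver forms an estimate $\hx$. The \emph{cost} of an algorithm is
$\sup_x\E[(\hx-x)^2]$. This is the basic step in compressing gradients
coordinate by coordinate in distributed learning. When many estimates are
averaged, one usually wants them to be \emph{unbiased}, meaning that
$\E[\hx]=x$ for all $x$. Algorithms that need not satisfy this are called
\emph{biased}.

Ben Basat, Mitzenmacher, and Vargaftik~\cite{BMV} showed that without shared
randomness the optimal unbiased and biased costs are $1/4$ and $1/16$, and
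that shared randomness lowers both. With $\ell$ shared bits, their unbiased
algorithm costs $\frac1{12}+\frac16\cdot4^{-\ell}$, and it tends to
subtractive dithering~\cite{Roberts} as $\ell\to\infty$. Their unbiased lower
bound is $1/16$. In the biased case, numerical computations gave them a lower
bound of $0.0459$ and an algorithm of cost about $0.04599$. They asked for the
correct bounds, for lower bounds that take limited shared randomness into
account, for the effect of private randomness on biased algorithms, and for
results on longer messages.

Brady~\cite{Brady} raised the unbiased lower bound to
$\pi^2/64-1/12\approx0.0709$ by optimizing the average variance for a uniform
input.\footnote{As we recall it, \cite{Brady} also sketches an unbiased
algorithm with worst-case variance slightly below $1/12$. We claim no priority
for the bare fact that one-bit subtractive dithering is suboptimal.}
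Recently, Jiang, Gao, and Cai~\cite{JGC} solved this average-case unbiased
problem for a general input distribution, along with a minimax problem over
Gaussian inputs. Unbiased quantizers that use finitely many shared bits have
been optimized numerically for given inputs or input
distributions~\cite{QUIC,BTO}. To our knowledge, neither of the two worst-case
problems on $[0,1]$ had been solved for any $\ell\ge1$, including
$\ell=\infty$.

\smallskip
\textbf{Our contribution:}
We solve both one-bit problems for every amount of shared randomness. Let
$C_\ell$ and $V_\ell$ be the optimal biased and unbiased costs with $\ell$
shared bits.

\begin{theorem}\label{thm:main}
With unbounded shared randomness,
\[
C_\infty=\frac1{8e}\approx0.045985
\qquad\text{and}\qquad
V_\infty=\frac1{2(e^2-1)}\approx0.078259 .
\]
Both costs are attained without private randomness.
\end{theorem}

Next, Theorem~\ref{thm:finite} gives $C_\ell$ and $V_\ell$ for every finite
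$\ell$, as explicit algebraic numbers. It shows that the costs $1/20$ and
$1/8$ obtained in~\cite{BMV} for $\ell=1$ are optimal, and that three shared
bits are necessary and sufficient for an unbiased algorithm to beat
subtractive dithering. Both costs approach their limits at rate
$\Theta(4^{-\ell})$, and we find the leading constants.

Finally, we consider $k$-bit messages. Here the optimal costs have the form
$1/\big(12(2^k-1+\gamma+O(2^{-k/2}))^2\big)$, with one constant
$\gamma\in(0,1)$ for each of the two problems (Theorem~\ref{thm:k}). We bound
these constants but do not evaluate them. Table~\ref{tbl} compares the one-bit
results with earlier work.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c||c|c||c|c|}
\hline
\textbf{Shared}&\multicolumn{2}{c||}{\textbf{Unbiased}}
 &\multicolumn{2}{c|}{\textbf{Biased}}\\
\textbf{bits}&Reported in~\cite{BMV}&Optimum $V_\ell$
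 &Reported in~\cite{BMV}&Optimum $C_\ell$\\ \hline\hline
$1$&$1/8$&$1/8$&$1/20$&$1/20$\\ \hline
$2$&$3/32$&$1/11$&$0.04885$&$0.04781$\\ \hline
$3$&$0.08594$&$0.08145$&$0.04848$&$0.04646$\\ \hline
$4$&$0.08398$&$0.07897$&$0.04611$&$0.04610$\\ \hline
$\infty$&$1/12$&$1/(2(e^2-1))$&$0.04599$&$1/(8e)$\\ \hline
\end{tabular}
\caption{Earlier upper bounds and the optimal costs (decimals are rounded).
In every row, the earlier lower bounds were $0.0709$
(unbiased,~\cite{Brady}) and $0.0459$ (biased,~\cite{BMV}).}
\label{tbl}
\end{table}

\section{Preliminaries}

We write $y_+=\max\{y,0\}$, and $\clip_J(y)$ for the point of a closed
interval $J$ nearest to $y$.

\smallskip
\textbf{Problem statement:}
Both parties see a random value $h$ that is independent of the input. With
$\ell$ shared bits, $h$ is uniform on $\{1,\dots,N\}$, where $N=2^\ell$. When
$\ell=\infty$, its distribution is arbitrary. The sender computes a message
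$X\in\{0,1\}$ from $x$ and $h$, and the receiver computes $\hx\in\mathbb R$
from $X$ and $h$. Both may use private randomness, and all maps are
measurable. In the $k$-bit version, $X\in\{0,\dots,2^k-1\}$.

We often take the inputs from another interval. By an affine change of
variables, cost $D$ on an interval of length $\Lambda$ corresponds to cost
$D/\Lambda^2$ on $[0,1]$.

We may assume that the receiver is deterministic, since replacing $\hx$ by its
mean given $(X,h)$ preserves $\E[\hx]$ and does not increase the error. In a
biased algorithm, the sender then does best by choosing the message whose
estimate is nearest to $x$. Thus private randomness never helps a biased
algorithm.

\section{Lower Bounds}\label{sec:lb}

As in~\cite{BMV,Brady}, we bound the worst-case error from below by the error
on a random input. Both of our hard distributions come from one random
variable $S$, with $\Pr[S\le s]=(1+\tanh s)/2$. For $\sigma\ge0$, integrating
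against the density $1/(2\cosh^2s)$ gives
\begin{equation}\label{eq:S}
\Pr[|S|>\sigma]=1-\tanh\sigma,\qquad
\E[\sinh S\mid S>\sigma]=e^\sigma,\qquad
\E[\sinh^2S\cdot\mathbf 1_{|S|\le\sigma}]=\sigma-\tanh\sigma .
\end{equation}
Also, $\E|\sinh S-t|=\sqrt{1+t^2}$ for all real $t$: both sides equal $1$ at
$t=0$, and both have derivative $2\Pr[\sinh S\le t]-1=t/\sqrt{1+t^2}$. Define
\[
Y_\sigma=\begin{cases}
\sinh S&\text{if }|S|\le\sigma,\\
\operatorname{sign}(S)\,e^\sigma&\text{otherwise.}
\end{cases}
\]

The next lemma is a variant of the ``bathtub inequality'' of~\cite{JGC}, whose
dual witness has the same distribution as $\sinh S$. The new ingredient in
this section is the choice of input distributions.

\begin{lemma}\label{lem:key}
Run a one-bit algorithm of finite cost on an input that is a function of
$Y_\sigma$. Then $\E[2Y_\sigma\hx-\hx^2]\le1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:S}, $Y_\sigma=\E[\sinh S\mid Y_\sigma]$. Hence $\E[Y_\sigma]=0$
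and, by Jensen's inequality, $\E|Y_\sigma-t|\le\sqrt{1+t^2}$. Fix $h$ and
write the two possible estimates as $t\pm d$ with $d\ge0$. Whichever bit is
sent,
\[
2Y_\sigma\hx-\hx^2\le2tY_\sigma-t^2-d^2+2d\,|Y_\sigma-t| .
\]
As $Y_\sigma$ is independent of $h$, the right side has mean at most
$1-(\sqrt{1+t^2}-d)^2\le1$.
\end{proof}

\subsection{The Biased Case}

Take the interval $[-\sqrt e,\sqrt e]$ and the input $x=Y_{1/2}$. Since
$\tanh\frac12=\frac{e-1}{e+1}$, we get from~\eqref{eq:S} that
$\E[x^2]=\frac12-\frac{e-1}{e+1}+\frac{2e}{e+1}=\frac32$.
Lemma~\ref{lem:key} gives $\E[(\hx-x)^2]\ge\frac32-1=\frac12$. Dividing by
the squared length $4e$ yields $C_\infty\ge1/(8e)$.

\subsection{The Unbiased Case}

Take the interval $J=[-\sinh1,\sinh1]$ and the input $x=\clip_J(Y_1)$.
Unbiasedness gives $\E[Y_1\hx]=\E[Y_1x]$ and
$\E[(\hx-x)^2]=\E[\hx^2]-\E[x^2]$. Therefore, by Lemma~\ref{lem:key}
and~\eqref{eq:S},
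\[
\E[(\hx-x)^2]\ge\E[2Y_1x-x^2]-1
=(1-\tanh1)(1+2e\sinh1-\sinh^21)-1=\frac{\sinh1}{e}.
\]
The last step uses $1+2e\sinh1=e^2$, $e-\sinh1=\cosh1$, and
$(1-\tanh1)\cosh1=1/e$. Dividing by $4\sinh^21$ yields
$V_\infty\ge1/(4e\sinh1)=1/(2(e^2-1))$.

\section{Algorithms with Unbounded Shared Randomness}\label{sec:ub}

One family of algorithms, with a parameter $\sigma\in(0,1]$, matches both
bounds. Let $h\sim U[-1,1]$ and $s=\clip_{[-\sigma,\sigma]}(h)$. The message
and the estimate are
\[
X=\begin{cases}1&\text{if }x\ge\sinh s,\\0&\text{otherwise,}\end{cases}
\qquad\qquad
\hx=\begin{cases}e^{s}&\text{if }X=1,\\-e^{-s}&\text{if }X=0.\end{cases}
\]
Let $x=\sinh\xi$ with $|\xi|<\sigma$. The events $s=-\sigma$ and $s=\sigma$
have probability $(1-\sigma)/2$ each, and give the estimates $e^{-\sigma}$ and
$-e^{-\sigma}$. Hence
\begin{align}
\E[\hx]&=\frac12\int_{-\sigma}^{\xi}e^s\,ds
 -\frac12\int_\xi^\sigma e^{-s}\,ds=x,\notag\\
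\E[\hx^2]&=(1-\sigma)e^{-2\sigma}+\frac{\cosh2\xi-e^{-2\sigma}}2
 =x^2+\frac12+\Big(\frac12-\sigma\Big)e^{-2\sigma}.\label{eq:moment}
\end{align}

\smallskip
\textbf{The unbiased case:}
Take $\sigma=1$. Now $s$ has no atoms, so the computation also covers
$|\xi|=1$. The algorithm is unbiased on $[-\sinh1,\sinh1]$, and its variance
is $(1-e^{-2})/2=(\sinh1)/e$ at every input.

\smallskip
\textbf{The biased case:}
Take $\sigma=\frac12$. The sender always selects the nearer estimate, so the
expected squared error is continuous in $x$. By~\eqref{eq:moment}, it equals
$\frac12$ for $|x|\le\sinh\frac12$. For $x\ge\sinh\frac12$ it is the convex
parabola $\E[(e^s-x)^2]$, whose vertex is at
\[
\E[e^s]=\tfrac12\cosh\tfrac12+\sinh\tfrac12
=\tfrac12\big(\sinh\tfrac12+\sqrt e\,\big).
\]
So the error is at most $\frac12$ up to $x=\sqrt e$, and by symmetry on all of
$[-\sqrt e,\sqrt e]$.

Both costs match Section~\ref{sec:lb}, which proves
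Theorem~\ref{thm:main}.\qed

\section{Algorithms with Bounded Shared Randomness}\label{sec:finite}

We now fix $N=2^\ell$. Let $\kappa=4/N$, and define $U_0=0$, $U_1=1$, and
$U_{i+1}=\kappa U_i+U_{i-1}$. For an even $n\ge2$ and numbers $p,q$, put
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi&=U_{n+1}(1-p^2)-U_{n-1}(1-q^2)-2U_n(p+q),\\
r&=\frac{1-p}{U_n(1+p)+U_{n-1}(1-q)}.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:finite}
The optimal costs with $\ell$ shared bits are attained, and are as follows.
\begin{enumerate}
\item[(a)] $C_0=1/16$ and $C_1=1/20$. For $\ell\ge2$, let $n=N/2$. The
equations $\Psi=0$ and $p-q=pq$ have a solution with $0<q<p<1$. For any such
solution,
\[
C_\ell=\frac{r(1+pq)}8 .
\]
\item[(b)] $V_0=1/4$, $V_1=1/8$, and $V_2=1/11$. For $\ell\ge3$, let $n=N-4$.
The equations $\Psi=0$ and
\begin{equation}\label{eq:u}
p-q=2\kappa-(2+\kappa)u,\qquad pq=\kappa u-(1+\kappa)u^2
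\end{equation}
have a solution with $0<q<p<1$ and $0<u<\kappa/(1+\kappa)$. For any such
solution,
\[
V_\ell=\frac{r(1-u)}{2\big(1+(1+\kappa)u-r(1-u)\big)} .
\]
\end{enumerate}
\end{theorem}

The existence of the solutions is shown in Appendix~\ref{app:seq}. There we
also derive the rate of convergence.

\begin{corollary}\label{cor:rate}
As $\ell\to\infty$,
\[
\frac{C_\ell}{C_\infty}=1+\frac23\cdot4^{-\ell}+O(8^{-\ell}),\qquad
\frac{V_\ell}{V_\infty}=1+\frac{4e^2}{3(e^2-1)}\cdot4^{-\ell}+O(8^{-\ell}).
\]
\end{corollary}

To prove the theorem, we first reduce the search over all algorithms to a
convex program. We then describe a certificate of optimality for this program
and construct one for each $\ell$.

\subsection{Reducing Algorithms to Profiles}

The reduction applies to every $\ell\le\infty$ and to $M=2^k$ messages. A
\emph{profile} is a square-integrable function $Z:(0,M)\to\mathbb R$. If
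$\ell<\infty$, we require it to be constant on each interval
$(\frac{i-1}N,\frac iN)$. For $\tau\in[0,M-1]$, the \emph{window} $W_\tau$ is
the random variable $Z(\tau+v)$, where $v\sim U[0,1]$. We write
$m(\tau)=\E[W_\tau]$. The profile is \emph{$D$-feasible} for $[x_0,x_1]$ if
$\Var[W_\tau]\le D$ for all $\tau$, and
\begin{align*}
&\E[(W_0-x_0)^2]\le D,\quad\E[(W_{M-1}-x_1)^2]\le D&&\text{(biased case)},\\
&m(0)=x_0,\quad m(M-1)=x_1&&\text{(unbiased case)}.
\end{align*}
These constraints are convex in $(Z,D)$.

\begin{lemma}\label{lem:profile}
In either case, a $D$-feasible profile yields an algorithm of cost at most $D$
on $[x_0,x_1]$. Conversely, such an algorithm yields a nondecreasing
$D$-feasible profile.
\end{lemma}

The proof, in Appendix~\ref{app:profile}, pools all of the receiver's possible
estimates and sorts them. A sender that slides a window along a sorted table
already appears in QUIC-FL~\cite{QUIC}. Our converse uses the nearest unit of
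mass, as in the distance to a measure of~\cite{CCM}.

\subsection{Certificates of Optimality}

We return to one bit. Consider a number $\mu\ge0$, a symmetric random variable
$Y$ with finite support, and points $t_1\le\dots\le t_N$ and $m_0<\dots<m_N$
with $t_{N+1-j}=-t_j$ and $m_{N-j}=-m_j$. Define
\begin{gather*}
B(y)=\mu+2\E[(y-Y)_+],\qquad b_j=B(t_j),\qquad a_j=-B(-t_j),\\
R(y)=\frac1N\sum_{j=1}^N\min\{(y-a_j)^2,(y-b_j)^2\}.
\end{gather*}
In the unbiased case, put $L=m_N$. In the biased case, we require that $\mu=0$
and that $Y$ has atoms at $\pm L$ for some $L>\max\{m_N,t_N\}$; we call these
two atoms \emph{outer}. The data form a \emph{certificate} if:
\begin{enumerate}
\item[(C1)] $B(m_j)-B(m_{j-1})=\frac2NB(t_j)$ for all $j$.
\item[(C2)] Every atom of $Y$ that is not outer equals some $t_j$ with
$m_{j-1}\le t_j\le m_j$.
\item[(C3)] $R$ has the same value $D$ at all atoms of $Y$, and $R(t_j)\le D$
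for all $j$.
\end{enumerate}

Symmetry of $Y$ gives $B(-y)=\mu+2\E[(Y-y)_+]=B(y)-2y$, so $a_j+b_j=2t_j$.
Adding (C1) for $j$ and for $N+1-j$ gives $m_j-m_{j-1}=(b_j-a_j)/N$. Summing
over $j$ gives $m_N=\frac1N\sum_jb_j$, and hence
$m_j=\frac1N(\sum_{i\le j}b_i+\sum_{i>j}a_i)$. Thus (C1) alone implies that,
with $t_0=-\infty$ and $t_{N+1}=\infty$,
\begin{equation}\label{eq:R}
R(y')-R(y)=(y'-y)(y'+y-2m_j)\qquad\text{for }y,y'\in[t_j,t_{j+1}].
\end{equation}

\begin{lemma}\label{lem:cert}
Given a certificate, the optimal cost on $[0,1]$ is attained. It equals
$\mu/(4L)$ in the unbiased case and $\Pr[Y=L]\cdot(L-m_N)/(2L)$ in the biased
case.
\end{lemma}

\begin{proof}
We show that the optimal cost on $[-L,L]$ is $D$, and compute $D$ along the
way.

\emph{The algorithms.} The receiver outputs $b_h$ if $X=1$ and $a_h$ if $X=0$.
In the biased case, the sender sends $1$ when $x\ge t_h$. The error is $R(x)$.
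By~\eqref{eq:R}, it is maximized at $\pm L$ or at some $t_j$, so the cost is
$D$.

In the unbiased case, the sender sends $1$ with probability $\theta_h(x)$,
where
\[
\theta_j(y)=\clip_{[0,1]}\Big(\frac{y-m_{j-1}}{m_j-m_{j-1}}\Big).
\]
Under this rule, for any real $x$, the estimate has mean
$m_0+\sum_j\theta_j(x)(m_j-m_{j-1})=\clip_{[m_0,m_N]}(x)$. If
$x\in[m_{j-1},m_j]$, the estimate is always a point of $\{a_h,b_h\}$ nearest
to $t_j$. Its variance is therefore at most $R(t_j)\le D$.

\emph{An identity.} By (C2) and the position of the outer atoms, each atom $y$
has $\theta_j(y)=1$ if $y>t_j$ and $\theta_j(y)=0$ if $y<t_j$. Hence
$\E[\theta_j(Y)(Y-t_j)]=\E[(Y-t_j)_+]=(-a_j-\mu)/2$. Also, (C1) for $N+1-j$
gives
\[
\E[\theta_j(Y)]=\frac{B(-m_{j-1})-B(-m_j)}{2(m_j-m_{j-1})}
=\frac{-a_j}{b_j-a_j}.
\]
Since $b_j-t_j=(b_j-a_j)/2$, we obtain the first of the following equalities,
and the second follows by symmetry:
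\begin{equation}\label{eq:stat}
\E[\theta_j(Y)(b_j-Y)]=\frac\mu2,\qquad
\E[(1-\theta_j(Y))(a_j-Y)]=-\frac\mu2 .
\end{equation}

\emph{The lower bound.} Take any algorithm of finite cost $D'$ and its profile
from Lemma~\ref{lem:profile}. Write the successive values of this profile as
$a'_1,\dots,a'_N,b'_1,\dots,b'_N$. In both the biased and the unbiased case,
draw $Y$ and $h$ independently. Let $(\hx,\hx')$ be $(b_h,b'_h)$ with
probability $\theta_h(Y)$, and $(a_h,a'_h)$ otherwise. By~\eqref{eq:stat},
\[
\E[(\hx-Y)\hx']=\frac\mu{2N}\sum_j(b'_j-a'_j)=\mu L,
\]
because either $\mu=0$, or the first and last windows have means $-L$ and $L$.
The same computation applies to $\hx$ in place of $\hx'$. Given $Y=y$, the
mean of $(\hx-y)^2$ is $R(y)=D$. Therefore,
\begin{equation}\label{eq:D}
\E[(\hx-Y)(\hx'-Y)]=\mu L+\E[Y(Y-\hx)]=\E[(\hx-Y)^2]=D .
\end{equation}

Now condition on $Y=y$. The vector $(\theta_j(y))_j$ has the form
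$(1,\dots,1,\theta,0,\dots,0)$, so $\hx'$ is distributed as a window of the
profile. If $y$ is not outer, then $\hx$ has mean $y$. The mean of
$(\hx-y)(\hx'-y)$ is then a covariance, and is at most $\sqrt{DD'}$. If $y$ is
outer, then $\hx'$ is the window at the corresponding end, and the
Cauchy--Schwarz inequality gives the same bound. By~\eqref{eq:D},
$D\le\sqrt{DD'}$, so $D'\ge D$.

Finally, \eqref{eq:D} gives $D=\mu L$ in the unbiased case and
$D=2\Pr[Y=L]\,L(L-m_N)$ in the biased case. We divide by $4L^2$.
\end{proof}

\subsection{Few Shared Bits}

The following certificates give the five rational values in
Theorem~\ref{thm:finite}. Conditions (C1) and (C2) hold by substitution.
Condition (C3) follows from~\eqref{eq:R}, because the $m_j$ between two
consecutive atoms is their midpoint. The two values for $\ell=0$ are due
to~\cite{BMV}.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
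\begin{tabular}{|c|c|l|l|l|l|}
\hline
Cost&$\mu$&Atoms (mass of each)&$(t_j)$&$(m_j)$&$(b_j)$\\ \hline\hline
$C_0=\frac1{16}$&$0$&$\pm2\ (\frac14)$, $0\ (\frac12)$&$0$&$\pm1$&$1$\\ \hline
$C_1=\frac1{20}$&$0$&$\pm5\ (\frac14)$, $\pm1\ (\frac14)$&$\pm1$&$\pm3,0$
 &$2,4$\\ \hline
$V_0=\frac14$&$1$&$0\ (1)$&$0$&$\pm1$&$1$\\ \hline
$V_1=\frac18$&$1$&$\pm1\ (\frac12)$&$\pm1$&$\pm2,0$&$1,3$\\ \hline
$V_2=\frac1{11}$&$1$&$\pm2\ (\frac13)$, $\pm\frac12\ (\frac16)$
 &$\pm2,\pm\frac12$&$\pm\frac{11}4,\pm\frac54,0$&$1,2,3,5$\\ \hline
\end{tabular}
\end{center}

\subsection{The General Case}

For larger $\ell$, a Fibonacci-type sequence takes the place of the
exponential in Section~\ref{sec:ub}. The next lemma is proved in
Appendix~\ref{app:seq}.

\begin{lemma}\label{lem:seq}
Let $n\ge2$ be even, $0<q<p<1$, and $\Psi=0$. Define $g_0=r(1-q)$,
$g_1=r(1+p)$, and $g_{i+1}=\kappa g_i+g_{i-1}$. Then:
\begin{enumerate}
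\item[(i)] $g_n=1-p$ and $g_{n+1}=1+q$.
\item[(ii)] $p+q\le\kappa/2$, and all differences $\Delta_i=g_{i+1}-g_i$ are
positive.
\item[(iii)] The numbers $P_i=\Delta_i/(\Delta_i+\Delta_{n-i})$ satisfy
$\frac r{1+r}=P_0<P_1<\dots<P_n$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:finite} for the remaining $\ell$]
Take a solution as in the theorem, and put $u=1$ in the biased case. Let
\[
K=\frac{N-n}2,\qquad c=\frac{p-q}2,\qquad
\lambda(\xi)=\frac{r(1+\xi)-(1-\xi)}2,\qquad
y_i=\frac{g_i-g_{n+1-i}}2 .
\]
The $y_i$ increase, with $y_0=\lambda(-q)$ and $y_1=\lambda(p)$. Let $Y$ have
mass $P_0$ at each of $\pm\lambda(-u)$, and mass $P_i-P_{i-1}$ at $y_i$ for
$1\le i\le n$. By (iii) and $P_{n-i}=1-P_i$, this is a symmetric probability
distribution. Set $\mu=r(1-u)$.

The function $B$ equals $\mu$ up to $\lambda(-u)$. It has slope $2P_0$ from
there to $y_1$, and slope $2P_i=\Delta_i/(y_{i+1}-y_i)$ on $[y_i,y_{i+1}]$ for
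$1\le i<n$. Consequently,
\begin{equation}\label{eq:B}
\begin{gathered}
B(\lambda(\xi))=r(1+\xi),\qquad B(-\lambda(\xi))=1-\xi
 \qquad(-u\le\xi\le p),\\
B(y_i)=g_i\qquad(1\le i\le n).
\end{gathered}
\end{equation}

\emph{The middle indices.} Put $t_{K+i}=y_i$ for $1\le i\le n$, and
$m_{K+i}=(y_i+y_{i+1})/2$ for $0\le i\le n$. In particular, $m_K=\lambda(c)$.
We have $B(m_{K+i})=(g_i+g_{i+1})/2$; this follows from~\eqref{eq:B} with
$\xi=c$ for $i\in\{0,n\}$, and from linearity for the other $i$. The
recurrence for $g_i$ is now exactly (C1) for $K<j\le N-K$. The atoms $y_i$
satisfy (C2).

It remains to choose $t_1,\dots,t_K$ and $m_0,\dots,m_{K-1}$, as symmetry
determines the rest. In both cases we will have $t_K=\lambda(0)$. Put
$\omega=(1+r)^2/4$. Once (C1) is verified for all $j$, \eqref{eq:R} gives
\[
R(y_1)=\dots=R(y_n),\qquad
R(y_1)-R(\lambda(0))=\omega p(p-2c)=\omega pq>0 .
\]
So for (C3) it will suffice to show that
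\begin{equation}\label{eq:goal}
R(\lambda(-u))-R(\lambda(0))=\omega pq .
\end{equation}

\emph{The biased case.} Here $K=N/4$ and $\lambda(-1)=-1$, so $L=1$. Put
$t_j=\lambda(0)$ for $1\le j\le K$, and $m_j=\lambda(c-\frac12+\frac{2j}N)$
for $0\le j\le K$. By~\eqref{eq:B}, (C1) holds for $j$ and $N+1-j$ whenever
$j\le K$. The atom $-1$ lies below $m_0$ and $t_1$, as an outer atom must.
By~\eqref{eq:R} with $j=0$, the left side of~\eqref{eq:goal} is
$2c\,\omega=\omega pq$. We thus have a certificate. Since
$L-m_N=m_0+1=(1+r)(1+pq)/4$, Lemma~\ref{lem:cert} gives
$C_\ell=r(1+pq)/8$.

\emph{The unbiased case.} Here $K=2$. Put
\[
t_1=\lambda(-u),\qquad t_2=\lambda(0),\qquad
m_0=t_1-\frac{\kappa u}2,\qquad m_1=\lambda\Big(c-\frac\kappa2\Big).
\]
By~\eqref{eq:u}, $c-\frac\kappa2=-u+\frac\kappa2(1-u)$. Hence
$m_0<t_1<m_1<m_2$, which gives (C2). For $j=2$ and $j=N-1$, (C1) follows
from~\eqref{eq:B}. For $j=1$ and $j=N$, note that $B(m_0)=\mu$ and
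$B(-m_0)=\mu-2m_0=1+u+\kappa u$. Therefore,
\begin{align*}
B(m_1)-B(m_0)&=\tfrac\kappa2\,r(1-u)=\tfrac2NB(t_1),\\
B(-m_0)-B(-m_1)&=\tfrac\kappa2(1+u)=\tfrac2NB(-t_1).
\end{align*}
By~\eqref{eq:R} with $j=1$, the left side of~\eqref{eq:goal} is
$\omega u(\kappa(1-u)-u)$, which equals $\omega pq$ by~\eqref{eq:u}. We again
have a certificate, now with $2L=-2m_0=1+(1+\kappa)u-\mu$.
Lemma~\ref{lem:cert} gives the stated value of $V_\ell$.
\end{proof}

The optimal algorithms are those in the proof of Lemma~\ref{lem:cert}. They
use $a_j=-b_{N+1-j}$ and the tables
\begin{align*}
(b_j)&=(\underbrace{r,\dots,r}_{N/4},\,g_1,\dots,g_{N/2},\,
 \underbrace{1,\dots,1}_{N/4})&&\text{(biased)},\\
(b_j)&=(r(1-u),\,r,\,g_1,\dots,g_{N-4},\,1,\,1+u)&&\text{(unbiased)}.
\end{align*}

\section{Sending $k$ Bits}\label{sec:k}

With $k$-bit messages and unbounded shared randomness, subtractive dithering
costs $1/(12(2^k-1)^2)$; see~\cite{BMV}. A uniform input gives the classical
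lower bound $1/(12\cdot4^k)$; see~\cite{GN}. We show that neither has the
correct second-order term. The proof, in Appendix~\ref{app:k}, relies on
Lemma~\ref{lem:profile}.

\begin{theorem}\label{thm:k}
Write the optimal $k$-bit cost with unbounded shared randomness as
$1/\big(12(2^k-1+\gamma_k)^2\big)$. There is an absolute constant
$\varepsilon_0>0$ such that, for all $k\ge1$,
\[
2^{1/3}-1\le\gamma_k\le\frac2{\sqrt{10}}\quad\text{(biased)},\qquad\quad
\varepsilon_0\le\gamma_k\le\frac1{\sqrt{15}}\quad\text{(unbiased)}.
\]
In each case there is a constant $\gamma$ with $\gamma_k=\gamma+O(2^{-k/2})$.
In particular, subtractive dithering is not an optimal unbiased algorithm for
any $k$.
\end{theorem}

\section{Discussion}

We determined the cost of sending a number in $[0,1]$ with one bit, with or
without bias, for every amount of shared randomness. When that randomness is
unbounded, the two optimal algorithms differ only in scale and in whether the
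shared value is clipped.

Our answer for $k\ge2$ is less complete. Lemma~\ref{lem:profile} expresses the
optimum as the value of a convex program for all $k$ and $\ell$, but we have
not solved that program explicitly, and we do not know the two limits $\gamma$
in Theorem~\ref{thm:k}. The exact cost of sending a vector also remains open.
Our reduction sorts the estimates, so it is confined to one dimension.

\begin{thebibliography}{9}

\bibitem{BTO}
R.~Ben Basat, Y.~Ben-Itzhak, M.~Mitzenmacher, and S.~Vargaftik.
Better than optimal: Improving adaptive stochastic quantization using shared
randomness. \emph{Proc. ACM Meas. Anal. Comput. Syst.}, 2025.

\bibitem{BMV}
R.~Ben Basat, M.~Mitzenmacher, and S.~Vargaftik.
How to send a real number using a single bit (and some shared randomness).
In \emph{ICALP 2021}, LIPIcs 198, 25:1--25:20. arXiv:2010.02331.

\bibitem{QUIC}
R.~Ben Basat, S.~Vargaftik, A.~Portnoy, G.~Einziger, Y.~Ben-Itzhak, and
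M.~Mitzenmacher.
QUIC-FL: Quick unbiased compression for federated learning.
arXiv:2205.13341, 2022.

\bibitem{Brady}
Z.~E. Brady.
Answer to ``Is subtractive dithering the optimal algorithm for sending a real
number using one bit?''
Theoretical Computer Science Stack Exchange, question 48281, 2021.

\bibitem{CCM}
F.~Chazal, D.~Cohen-Steiner, and Q.~M\'erigot.
Geometric inference for probability measures.
\emph{Found. Comput. Math.}, 11:733--751, 2011.

\bibitem{GN}
R.~M. Gray and D.~L. Neuhoff.
Quantization. \emph{IEEE Trans. Inform. Theory}, 44(6):2325--2383, 1998.

\bibitem{JGC}
T.~Jiang, M.~Gao, and S.~Cai.
Exact minimax one-bit unbiased compression: Heavy-tail necessity and
finite-randomness approximation. arXiv:2609.27860, 2026.

\bibitem{Roberts}
L.~G. Roberts.
Picture coding using pseudo-random noise.
\emph{IRE Trans. Inform. Theory}, 8(2):145--154, 1962.

\end{thebibliography}

\appendix

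\section{Proof of Lemma~\ref{lem:profile}}\label{app:profile}

\textbf{From a profile to an algorithm:}
Let $v\sim U[0,1)$, where the first $\ell$ binary digits of $v$ are shared and
the others are private to the sender. The sender chooses $\tau=\tau(x)$ and
sends the unique integer $X$ with $X+v\in[\tau,\tau+1)$. The receiver outputs
$Z(X+v)$, which almost surely depends only on $X$ and the shared digits. This
estimate is distributed as $W_\tau$.

If $m(0)\le x\le m(M-1)$, choose the least $\tau$ with $m(\tau)=x$, which
exists by continuity. The estimate is then unbiased, with variance at most
$D$. Other inputs occur only in the biased case. If $x_0\le x<m(0)$, choose
$\tau=0$. The function $x\mapsto\E[(W_0-x)^2]$ is convex and is at most $D$ at
$x_0$ and at $m(0)$, so it is at most $D$ between them. Inputs above $m(M-1)$
are handled symmetrically.

\smallskip
\textbf{From an algorithm to a profile:}
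Let $z_i(h)$ be the estimate for message $i$. Let $\nu$ be the sum of the laws
of $z_0(h),\dots,z_{M-1}(h)$, a measure of mass $M$. For every input, the law
of $\hx$ is a probability measure dominated by $\nu$. Let $Q$ be a
nondecreasing function on $(0,M)$ that maps Lebesgue measure to $\nu$. For
finite $\ell$, it is a step function of the required form. Our profile will be
$Z=\clip_J\circ Q$ for a closed interval $J\supseteq[x_0,x_1]$.

Fix $0<\tau<M-1$, and let $t=(Z(\tau)+Z(\tau+1))/2\in J$. By monotonicity, the
values of $Z$ on $[\tau,\tau+1]$ are at least as close to $t$ as all its other
values. So the law of $W_\tau$ has the least mean squared distance to $t$
among the probability measures dominated by the image of $\nu$ under
$\clip_J$. Hence, for every input $x$,
\begin{equation}\label{eq:nearest}
\E[(W_\tau-t)^2]\le\E[(\clip_J(\hx)-t)^2]\le\E[(\hx-t)^2].
\end{equation}

In the biased case, take $J=[x_0,x_1]$. Then~\eqref{eq:nearest} with $x=t$
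gives $\Var[W_\tau]\le D$. The first window consists of the values closest to
$x_0$, so the same argument with $x=t=x_0$ gives $\E[(W_0-x_0)^2]\le D$. The
last window is symmetric.

In the unbiased case, we claim that $J=[c_0,c_1]$ can be chosen so that
$m(0)=x_0$ and $m(M-1)=x_1$. Let $(c_0,c_1)$ range over the compact set
$[-\infty,x_0]\times[x_1,\infty]$. As extended-real functions, $m(0)$ and
$m(M-1)$ are continuous on this set and nondecreasing in each coordinate.
Consider the closed subset where $m(0)\le x_0$ and $m(M-1)\ge x_1$. It
contains $(-\infty,\infty)$, because $\nu$ dominates probability measures with
means $x_0$ and $x_1$. Choose a point of this subset that maximizes
$e^{c_0}+e^{-c_1}$. If $m(0)<x_0$, then $c_0<x_0$, and we could increase $c_0$
without leaving the subset. So $m(0)=x_0$, and likewise $m(M-1)=x_1$.

As $m$ is nondecreasing, $x=m(\tau)$ is now a valid input. For this input,
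subtracting $(x-t)^2$ from both ends of~\eqref{eq:nearest} gives
$\Var[W_\tau]\le\Var[\hx]\le D$. Finally,
\begin{equation}\label{eq:double}
\Var[W_\tau]=\frac12\iint_{[\tau,\tau+1]^2}(Z(y)-Z(y'))^2\,dy\,dy' .
\end{equation}
By Fatou's lemma, the bound extends to $\tau\in\{0,M-1\}$. In particular, $Z$
is square-integrable.\qed

\section{Analysis of the Recurrence}\label{app:seq}

Let $\rho>1$ satisfy $\rho-1/\rho=\kappa$. The characteristic roots of the
recurrence are $\rho$ and $-1/\rho$. We will use the following form
of~\eqref{eq:Psi}:
\begin{equation}\label{eq:Psi2}
\Psi=U_n(\kappa-2p-2q)-(U_{n+1}p^2-U_{n-1}q^2).
\end{equation}
The last bracket is nonnegative whenever $p\ge q\ge0$.

\subsection{Existence of the Solutions in Theorem~\ref{thm:finite}}

In part (a), $q=p/(1+p)$. By~\eqref{eq:Psi2}, $\Psi$ is positive at $p=0$ and
negative at $p=\kappa/2<1$. So it vanishes in between.

In part (b), $\kappa\le1/2$. For $0\le u\le\kappa/(1+\kappa)$, the right sides
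in~\eqref{eq:u} are positive and nonnegative, respectively. They determine a
unique pair $p>q\ge0$, which is continuous in $u$. In the interior of the
range we have $q>0$. We also have $p<1$ there, because
\[
(1-p)(1+q)=1-2\kappa+2u+(1+\kappa)u^2>0 .
\]
At $u=0$ we get $(p,q)=(2\kappa,0)$, so $\Psi<0$. At $u=\kappa/(1+\kappa)$ we
get $(p,q)=(\kappa^2/(1+\kappa),0)$. Since $U_n\ge\kappa U_{n-1}$, we have
$U_{n+1}\le(\kappa+1/\kappa)U_n$, and therefore
\[
\Psi\ge\frac{\kappa U_n(1-2\kappa^2-\kappa^4)}{(1+\kappa)^2}>0 .
\]
Again $\Psi$ vanishes in between.\qed

\subsection{Proof of Lemma~\ref{lem:seq}}

(i) For $i\ge1$ we have $g_i=r\big(U_i(1+p)+U_{i-1}(1-q)\big)$. The definition
of $r$ gives $r>0$ and $g_n=1-p$. Expanding shows that
$(1-p)g_{n+1}-(1+q)g_n=r\Psi=0$, so $g_{n+1}=1+q$.

(ii) By~\eqref{eq:Psi2}, $\Psi=0$ forces $p+q\le\kappa/2$. Thus
$\Delta_0=r(p+q)$ and $\Delta_1=r(\kappa(1+p)-p-q)$ are positive. The
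$\Delta_i$ obey the same recurrence as the $g_i$, so all of them are positive.

(iii) By (i), $\Delta_n=p+q$, which gives the value of $P_0$. The recurrence
shows that
\[
I=g_{i+1}g_{n+1-i}+g_ig_{n-i}
\]
does not depend on $i\in\{0,\dots,n\}$. At $i=0$ it equals $2r(1+pq)>2r$. Put
$H_i=g_ig_{n+1-i}$. For $1\le i\le n$, the difference $P_i-P_{i-1}$ has the
sign of
\[
\Delta_i\Delta_{n+1-i}-\Delta_{i-1}\Delta_{n-i}
=\kappa(\Delta_i\,g_{n+1-i}-g_i\Delta_{n-i})=\kappa(I-2H_i),
\]
where we used $\Delta_{j-1}+\Delta_j=\kappa g_j$ for $j=i$ and $j=n+1-i$. It
suffices to show that $H_i\le r$.

Write $g_i=\alpha\rho^i+\beta(-\rho)^{-i}$. Since $n$ is even,
\[
H_i=\alpha^2\rho^{n+1}-\beta^2\rho^{-n-1}
+2\alpha\beta(-1)^i\sinh\big((n+1-2i)\ln\rho\big).
\]
Unless it vanishes identically, the last term has opposite signs at $i=0$ and
$i=1$. At each of these two indices, its absolute value is at least as large
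as at any $i\in\{1,\dots,n\}$. Therefore,
$H_i\le\max\{H_0,H_1\}=r\max\{1-q^2,1-p^2\}\le r$.\qed

\subsection{Proof of Corollary~\ref{cor:rate}}

The quantity $\rho g_{i+1}+g_i$ is multiplied by $\rho$ when $i$ increases by
one. Comparing $i=0$ with $i=n$ gives
\[
\frac1r=\rho^n\,\frac{1+\eta+(p-q)/2}{1+\eta-(p-q)/2},
\qquad\text{where }\eta=\frac{p+q}2\cdot\frac{\rho-1}{\rho+1}.
\]
By Lemma~\ref{lem:seq}(ii), $p,q=O(1/N)$ and $\eta=O(N^{-2})$. Hence
$\ln(1/r)=n\ln\rho+p-q+O(N^{-3})$.

In the biased case, $p-q=pq=O(N^{-2})$, so
$\ln(8C_\ell)=-\frac N2\ln\rho+O(N^{-3})$. In the unbiased case, $u=O(1/N)$,
and~\eqref{eq:u} gives
\begin{align*}
\ln\Big(1+\frac1{2V_\ell}\Big)&=\ln\frac{1+(1+\kappa)u}{r(1-u)}
=n\ln\rho+p-q+(2+\kappa)u+O(N^{-3})\\
&=(N-4)\ln\rho+2\kappa+O(N^{-3}).
\end{align*}
Now $\ln\rho=\operatorname{arsinh}(2/N)=\frac2N-\frac4{3N^3}+O(N^{-5})$. So,
up to $O(N^{-3})$, the two logarithms equal $-1+\frac2{3N^2}$ and
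$2-\frac4{3N^2}$. Exponentiating proves the corollary.\qed

\section{Proof of Theorem~\ref{thm:k}}\label{app:k}

In this appendix, $n=2^k-1$. By Lemma~\ref{lem:profile} and scaling,
$n+\gamma_k$ is the supremum of the lengths $\Lambda$ of intervals that have a
$\frac1{12}$-feasible profile on $(0,n+1)$. By~\eqref{eq:double}, composing a
profile with a $1$-Lipschitz map does not increase the variance of any window.

\subsection{Upper Bounds on $\gamma_k$}

Let $Z$ be $\frac1{12}$-feasible for $[0,\Lambda]$, and define
\[
G(\tau)=\int_0^16v(1-v)Z(\tau+v)\,dv,\qquad\text{so that}\qquad
G'(\tau)=12\int_0^1(v-\tfrac12)Z(\tau+v)\,dv .
\]
Then
\begin{equation}\label{eq:line}
\int_0^1\big(Z(\tau+v)-m(\tau)-(v-\tfrac12)\big)^2dv
=\Var[W_\tau]-\frac{G'(\tau)}6+\frac1{12}\le\frac{1-G'(\tau)}6 .
\end{equation}
In particular, $G'\le1$. The weight $6v(1-v)$ has mean $1$ and mean square
$6/5$ on $[0,1]$. By the Cauchy--Schwarz inequality, $|G(0)|$ and
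$|G(n)-\Lambda|$ are at most $\beta$, where $\beta^2=\frac65\cdot\frac1{12}$
in the biased case and $\beta^2=\frac15\cdot\frac1{12}$ in the unbiased case.
Therefore,
\begin{equation}\label{eq:deficit}
\Lambda\le n+2\beta-\int_0^n(1-G'(\tau))\,d\tau\le n+2\beta ,
\end{equation}
which gives both upper bounds.

\subsection{Lower Bounds on $\gamma_k$}

In the biased case, let $z=1-4^{-1/3}$ and $J=[z,n+1-z]$. The profile
$Z=\clip_J$ has window variances at most $\frac1{12}$, and
$\E[(W_0-z)^2]=(1-z)^3/3=\frac1{12}$. By symmetry, it is $\frac1{12}$-feasible
for $J$, whose length is $n+2^{1/3}-1$.

In the unbiased case, Theorem~\ref{thm:main} gives $\gamma_1>0$, so assume
that $n\ge3$. For a small $\delta>0$, let $f$ equal $-\delta$ on
$(0,\delta)\cup(1-\delta,1)$, equal $\delta$ on $(1,1+\delta)$, and vanish
elsewhere. Let $Z(y)=y+f(y)$. Then $m(0)=\frac12-2\delta^2$. Measuring
distances from $\tau+\frac12$ gives
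\[
\Var[W_\tau]\le\frac1{12}+2\int_0^1(v-\tfrac12)f(\tau+v)\,dv+3\delta^3 .
\]
The integral vanishes for $\tau\ge1+\delta$. For the other $\tau$, it is at
most $O(\delta^3)$:
\begin{itemize}
\item If $\tau\le\delta$, the three pieces of $f$ contribute
$\frac12\delta(\delta-\tau)$, $-\frac12\delta^2$, and $\frac12\delta\tau$,
each up to $O(\delta^3)$. These terms cancel.
\item If $\delta\le\tau\le1-\delta$, the two adjacent pieces together
contribute $\delta^3$.
\item If $1-\delta\le\tau\le1+\delta$, the weight $v-\frac12$ is
$-\frac12+O(\delta)$ wherever $f(\tau+v)\ne0$, and the integral of $f$ over
the window is nonnegative.
\end{itemize}
These windows take only values below $3$. Compose $Z$ with the continuous map
that fixes $[3,\infty)$ and has slope $1-A\delta^3$ below $3$. For a
sufficiently large absolute constant $A$, all window variances become at most
$\frac1{12}$. The last window is unchanged, and the first mean moves by
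$O(\delta^3)$. Thus $\gamma_k\ge2\delta^2-O(\delta^3)$, uniformly in $k\ge2$.
We fix $\delta$ small enough to make this positive.

\subsection{Convergence of $\gamma_k$}

Let $n'=2^{k'}-1$, and suppose that $w=\min\{n,n'\}$ is large. We show that
$\gamma_{k'}\ge\gamma_k-O(w^{-1/2})$. Exchanging $k$ and $k'$ then gives
$|\gamma_k-\gamma_{k'}|=O(w^{-1/2})$, which proves the claim.

Take a nondecreasing $\frac1{12}$-feasible profile $Z$ on $(0,n+1)$ for
$[0,\Lambda]$, with $\Lambda\ge n$. By~\eqref{eq:deficit},
$\int_0^n(1-G')\le1$. So there are $\tau_1\in[1,w/3]$ and
$\tau_2\in[n-w/3,n-1]$ with $1-G'(\tau_i)=O(1/w)$. By~\eqref{eq:line}, on
$[\tau_i,\tau_i+1]$ the profile is within $L^2$ distance $O(w^{-1/2})$ of the
line of slope one with the same mean. In particular,
$G(\tau_i)=m(\tau_i)+O(w^{-1/2})$. Since $G'\le1$,
\begin{equation}\label{eq:mid}
m(\tau_2)-m(\tau_1)\le\tau_2-\tau_1+O(w^{-1/2}).
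\end{equation}
Moreover, $Z$ varies by $O(1)$ on each $[\tau_i,\tau_i+1]$. Indeed,
monotonicity and~\eqref{eq:double} give
$\frac19\big(Z(y+\frac13)-Z(y)\big)^2\le\Var[W_{y-1/3}]\le\frac1{12}$ for
$1\le y\le n$.

We now replace the middle of $Z$ by a line. Put $\tau'=\tau_2+n'-n$ and
$d=m(\tau_1)-m(\tau_2)+\tau'-\tau_1$. On $(0,n'+1)$, define
\[
\widetilde Z(y)=\begin{cases}
Z(y)&\text{if }y<\tau_1+1,\\
m(\tau_1)+y-\tau_1-\frac12&\text{if }\tau_1+1\le y\le\tau',\\
Z(y-n'+n)+d&\text{if }y>\tau'.
\end{cases}
\]
This profile satisfies the end conditions for $[0,\Lambda+d]$, and
$d\ge n'-n-O(w^{-1/2})$ by~\eqref{eq:mid}. Every window has variance at most
$\frac1{12}$, except possibly those contained in $[\tau_1,\tau_1+2]$ or in
$[\tau'-1,\tau'+1]$. By the choice of $d$, the exceptional windows are within
$L^2$ distance $O(w^{-1/2})$ of the extension of the middle line. Their
variances are therefore at most $\frac1{12}+O(w^{-1/2})$. On each of the two
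ranges, the values of $\widetilde Z$ lie in an interval of length $O(1)$.

Compose $\widetilde Z$ with a continuous map $\varphi$ that has slope
$1-Aw^{-1/2}$ on these two intervals of values, and slope $1$ elsewhere. For a
sufficiently large absolute constant $A$, all window variances become at most
$\frac1{12}$. In the biased case, the result is feasible for
$[\varphi(0),\varphi(\Lambda+d)]$. In the unbiased case, it is feasible for
the interval between its first and last window means. Since $\varphi(y)-y$
varies by $O(w^{-1/2})$, either interval has length at least
$\Lambda+n'-n-O(w^{-1/2})$. Letting $\Lambda\to n+\gamma_k$ completes the
proof.\qed

\end{document}
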